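\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{A short proof of the local stability of singular Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alexakis, Chen and Fournodavlos constructed spherically symmetric Ricci solitons with a point singularity that opens up under the Ricci flow, and showed that the flow is locally well posed near them in weighted Sobolev spaces. We give a short proof of this theorem. In suitably normalized norms the whole system, singular coefficients included, is a small perturbation of a heat equation and an uncoupled ODE. One energy inequality and one application of the contraction principle then suffice. One weight exponent in the 2013 statement, on a time derivative, has to be lowered by one. We show by example that this correction is necessary.
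\end{abstract}

\tableofcontents

\section{Introduction}

Whether the Ricci flow can be started from a singular metric, and in what class it is then unique, depends on the kind of singularity. Simon \cite{Si} treated continuous initial metrics, and Koch and Lamm \cite{KL} small $L^\infty$ perturbations of the Euclidean metric. Angenent, Caputo and Knopf \cite{ACK} continued the flow out of a neckpinch, and Giesen and Topping \cite{GT} started it from incomplete surfaces. Recent work includes the uniqueness theorems of Flower, Lee and Schulze \cite{FLS} and the non self-similar flows out of cones of Deruelle, Ozuch and Schulze \cite{DOS}.

Alexakis, Chen and Fournodavlos \cite{ACF} found a different behavior. In each dimension $n+1\ge3$ they constructed gradient solitons
\[
g=dx^2+\psi^2(x)g_{\mathbb S^n},\qquad \psi(x)\sim \text{const}\cdot x^{1/\sqrt n}\quad\text{as }x\to0^+;
\]
see also Hui \cite{Hui} on singular rotationally symmetric solitons. Under the flow the singular point $x=0$ at once becomes a boundary sphere of positive radius. The main theorem of \cite{ACF} says that this evolution is stable, locally in time, under spherically symmetric perturbations that are small in a weighted $H^1$ space.

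The only earlier proof we know of is that of \cite{ACF}. We refer throughout to its arXiv version of April 2013, and have not compared this with the later journal version. That proof runs a Picard iteration in which the most singular terms are kept implicit. Each step is a coupled singular system, which is solved by a second iteration and a Galerkin scheme. Weighted $L^2$ and $H^1$ estimates are derived in turn, once for the linear system and once for differences of iterates.

Here we prove the theorem, stated as Theorem \ref{main}, without solving any coupled linear system. The hypotheses, solution spaces, boundary condition and energy bound are those of \cite{ACF}, with one exception. There the time derivative of the unknown $\eta$ is placed in $L^2(0,T;L^2_\alpha)$. This is false for some arbitrarily small data (Proposition \ref{counter}), and we prove it with $\alpha-1$ in place of $\alpha$. Apart from elementary analysis, we quote only the classical solvability of a one-dimensional parabolic equation with bounded coefficients.

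\subsection{Outline of the ideas}

Sections \ref{sol} and \ref{stab} set up the problem. It is a system for a pair $U=(\eta,\xi)$, parabolic in $\xi$ and an ODE in $\eta$. Its coefficients grow like $s^{-1}$ and $s^{-2}$, where $s\gtrsim\sqrt t$ is the arc length on the evolving soliton.

In Section \ref{contr} we move every term other than $\eta_t$ and $\xi_t-\xi_{ss}$ to the right-hand side. A weight $\ell^{-2k}$, with $\ell^2\approx s^2+16kt$ near the singularity, decays in time at a rate comparable to $m^2$, where $m=2k/\ell$. We build $m$ into the norms, counting it as one derivative. The uncoupled model problem then has an inverse bounded independently of $k$. Since $1/s\lesssim k^{-1/2}m$, the singular linear terms have norm $O(k^{-1/2})$. Once $k$ is fixed, the nonlinear terms are ordinary products in a Banach algebra. The model problem is solved in Section \ref{lin}, and Section \ref{sharp} contains the example.

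The unknowns $\eta,\xi$, and the idea of absorbing the singular terms by a high power of $s^2+\sigma t$, are due to \cite{ACF}; see \cite{F} for a related use of large weights. Norms in which a large parameter counts as a derivative go back to Agranovich and Vishik \cite{AV}. Solving a quasilinear equation by contraction around a fixed linear operator with maximal regularity is a standard method, used for the Ricci flow in \cite{KL}. Our contribution is the normalization that makes this method apply to the entire system.

\section{The singular solitons and their evolution}\label{sol}

\subsection{The solitons}

Let $n\ge2$ and $g=dx^2+\psi^2(x)g_{\mathbb S^n}$ on $(0,B)\times\mathbb S^n$. For a radial potential $\phi$, put $p=\dot\psi/\psi$, $q=\psi^{-2}$ and $\omega=\dot\phi$. The soliton equation $\mathrm{Ric}+\nabla\nabla\phi+\lambda g=0$ gives
\begin{equation}\label{ode}
\dot p=-np^2+p\omega+(n-1)q+\lambda,\qquad \dot q=-2pq,\qquad \dot\omega=n(\dot p+p^2)-\lambda .
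\end{equation}
Following Bryant's method \cite[Chapter 1]{Chow}, define $W,X,Y$ by
\[
p=\frac{X}{\sqrt n\,W},\qquad \omega=\frac{\sqrt nX-1}{W},\qquad q=\frac{Y^2}{n(n-1)W^2}.
\]
With $'=W\frac d{dx}$, the system becomes
\begin{gather*}
W'=W(X^2-\lambda W^2),\qquad Y'=Y\Big(X^2-\frac X{\sqrt n}-\lambda W^2\Big),\\
X'=X^3-X+\frac{Y^2}{\sqrt n}+\lambda(\sqrt n-X)W^2 .
\end{gather*}
The point $(W,X,Y)=(0,1,0)$ is a source, with eigenvalues $1$, $2$ and $1-1/\sqrt n$. The solitons of \cite{ACF} are the orbits that leave it with $W,Y>0$. Since $W$ decays exponentially towards the source, we may place the source at $x=0$. There are two cases.
\begin{itemize}
\item[\bf G] (general): $\lambda\in\R$, $B=\delta<\infty$, and the orbit continues past $x=\delta$.
\item[\bf HC] (half-complete): $\lambda=0$, $X^2+Y^2<1$ and $B=\infty$.
\end{itemize}
For $\lambda=0$ the unit disc is invariant, because $(X^2+Y^2)'=2X^2(X^2+Y^2-1)$, and $W$ is nondecreasing. So in case {\bf HC} the orbit does cover $0<x<\infty$, and $p,q,\omega$ are bounded on $[1,\infty)$. In both cases $\dot W\to1$ as $x\to0^+$. Hence $W/x\to1$ and
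\begin{equation}\label{asym}
xp\to\frac1{\sqrt n},\qquad x\omega\to\sqrt n-1>0,\qquad x^2q\to0 .
\end{equation}

\subsection{The evolving metric and its coefficients}

Let $\epsilon(t)=1+2\lambda t$, and let $\rho_t$ solve $\partial_t\rho_t=\omega(\rho_t)/\epsilon$ with $\rho_0(x)=x$. We fix a time $T>0$. In case {\bf HC} it is arbitrary. In case {\bf G} it is so small that on $[0,T]$ we have $\epsilon\ge\frac12$ and $\rho_t(\delta)$ remains in the domain of the orbit. The Ricci flow of the soliton is
\begin{gather*}
g(t)=\epsilon\rho_t^*g=\chi^2dx^2+\psi^2g_{\mathbb S^n},\\
s=\sqrt\epsilon\,\rho_t(x),\qquad \chi=s_x,\qquad \psi(x,t)=\sqrt\epsilon\,\psi(\rho_t(x)).
\end{gather*}
From now on $p=\psi_s/\psi$ and $q=\psi^{-2}$ refer to $g(t)$. The derivative $\partial_t$ is taken at fixed $x$, while $\partial_s=\chi^{-1}\partial_x$ and $ds=\chi\,dx$. We set
\[
V=s_t=\frac{\lambda s}{\epsilon}+\frac{\omega(s/\sqrt\epsilon)}{\sqrt\epsilon},\qquad r=\frac s{1+s},
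\]
so that $\chi_t=V_s\chi$, $0<r<1$ and $0<r_s<1$.

At time $t$ the variable $s$ ranges over an interval $J_t=(s_-(t),s_+(t))$, with $s_+=\infty$ in case {\bf HC}. Its length is at least $s(\delta,t)-s(\delta/2,t)$ in case {\bf G}, so it is bounded below on $[0,T]$ in both cases.

The letter $C$ denotes constants that depend only on the soliton and $T$. We call a function $c(x,t)$ \emph{tame} if $|c|+r|c_s|\le C$. Sums and products of tame functions are tame.

\begin{lemma}\label{back}
On $(0,B)\times[0,T]$ we have $t\le Cr^2$, and the functions $rp$, $r^2q$, $r^2p_s$ and $rV$ are tame.
\end{lemma}

\begin{proof}
By \eqref{asym} there are $x_1,c_1>0$ such that $\partial_t\rho_t^2\ge c_1$ whenever $\rho_t\le x_1$. Hence $\rho_t^2\ge\min(c_1t,x_1^2)$, which gives the first claim. By \eqref{asym} and the bounds away from $x=0$, the functions $p$, $\sqrt q$ and $\omega(\rho_t)$ are $O(1/r)$. By \eqref{ode}, each derivative of $p$, $q$ or $\omega$ costs at most one more factor $1/r$. The term $\lambda s/\epsilon$ occurs only in case {\bf G}, where $s$ is bounded.
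\end{proof}

In particular $s_-(t)>0$ for $t>0$; this is the opening up of the singularity. For $t>0$ the finite endpoints of $J_t$ solve $\dot s_\pm=V(s_\pm,t)$, and so are smooth in $t$.

\section{The stability problem}\label{stab}

\subsection{The system for the perturbation}

Consider $\tilde g(t)=\tilde\chi^2dx^2+\tilde\psi^2g_{\mathbb S^n}$. With $D=\tilde\chi^{-1}\partial_x$, the Ricci flow equation is
\[
\frac{\tilde\chi_t}{\tilde\chi}=n\frac{D^2\tilde\psi}{\tilde\psi},\qquad
\tilde\psi_t=D^2\tilde\psi-(n-1)\frac{1-(D\tilde\psi)^2}{\tilde\psi}.
\]
As in \cite{ACF}, define $U=(\eta,\xi)$ by
\[
1+\xi=\frac{\tilde\psi}{\psi},\qquad 1+\eta=\frac{\tilde\chi^2}{\chi^2(1+\xi)^{2n}} .
\]
Put $a=(1+\eta)^{-1}(1+\xi)^{-2n}$, so that $D=\sqrt a\,\partial_s$. Using the same equations for $g(t)$, we obtain the system of \cite{ACF}:
\begin{equation}\label{pde}
\begin{aligned}
\eta_t={}&2n(n-1)(1+\eta)\Big[p^2-a\Big(p+\frac{\xi_s}{1+\xi}\Big)^2-q\Big(1-\frac1{(1+\xi)^2}\Big)\Big],\\
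\xi_t={}&a\Big[\xi_{ss}+np\,\xi_s-\frac{\xi_s^2}{1+\xi}-\frac{\eta_s\big(p(1+\xi)+\xi_s\big)}{2(1+\eta)}\Big]\\
&+(p_s+np^2)(a-1)(1+\xi)+(n-1)q\Big(1+\xi-\frac1{1+\xi}\Big).
\end{aligned}
\end{equation}

Only the shape of this system will matter. Let $c$ stand for any tame function, and $\varphi$ for any polynomial in $\eta$, $\xi$, $(1+\eta)^{-1}$ and $(1+\xi)^{-1}$. Let
\[
u\in\{\eta,\xi\},\qquad v,v'\in\{\eta/r,\ \xi/r,\ \xi_s\},\qquad z\in\{\eta/r,\ \xi/r,\ \xi_s,\ \eta_s\}.
\]
Then \eqref{pde} reads
\begin{equation}\label{split}
\eta_t=L_1U+Q_1(U),\qquad \xi_t-\xi_{ss}=L_2U+Q_2(U),
\end{equation}
where $L_i$ and $Q_i$ are finite sums of the form
\begin{equation}\label{shape}
\begin{aligned}
L_1U&=\sum \frac cr\,v,&\qquad Q_1(U)&=\sum c\,\varphi\, vv',\\
L_2U&=\sum \frac cr\,z,&\qquad Q_2(U)&=\sum c\,\varphi\, vz+\sum\varphi\, u\,\xi_{ss}.
\end{aligned}
\end{equation}
To see this, note that each $\varphi$ equals $\varphi(0)+\eta\varphi_1+\xi\varphi_2$, with $\varphi_1,\varphi_2$ of the same kind. The terms of \eqref{pde} without derivatives of $U$ have coefficients $c/r^2$ and vanish at $U=0$; we expand them twice. The terms linear in $U_s$ have coefficients $c/r$; we expand them once. What remains is $\varphi\xi_s^2$ in both equations, and $\varphi\xi_s\eta_s$ and $(a-1)\xi_{ss}$ in the second.

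\subsection{The weighted spaces and the main theorem}

For each $t$, let $H^j_\beta$ be the space of functions on $J_t$ with
\[
\|u\|_{H^j_\beta}^2=\sum_{i=0}^j\int_{J_t}\frac{(\partial_s^iu)^2}{r^{2(\beta-i)}}\,ds<\infty .
\]
Let $L^2_\beta=H^0_\beta$, and let $H^1_{\beta,0}$ be the closure of $C_c^\infty$ in $H^1_\beta$. For $t>0$ this closure is the usual $H^1_0(J_t)$. We abbreviate $L^2(0,T;H^j_\beta)$ to $L^2H^j_\beta$, and similarly for other exponents.

In \cite{ACF} the place of $r$ is taken by a weight equal to $(s^2+\sigma t)^{1/2}$ on a bounded range $0<x<x_0$, and comparable to $1$ elsewhere. Since $t\le Cr^2$, that weight is comparable to $r$. Our spaces are therefore those of \cite{ACF} for every $\sigma>0$, with equivalent norms. The energies are
\begin{align*}
\cE(\eta,\xi;T)&=\|\eta\|^2_{L^\infty H^1_\alpha}+\|\eta\|^2_{L^2H^1_{\alpha+1}}+\|\xi\|^2_{L^\infty H^1_\alpha}+\|\xi\|^2_{L^2H^2_{\alpha+1}},\\
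\cE_0&=\|\eta_0\|_{H^1_\alpha}^2+\|\xi_0\|_{H^1_\alpha}^2 .
\end{align*}
Solutions are absolutely continuous in $t$ for almost every $x$. Equations and initial conditions are understood almost everywhere.

\begin{theorem}\label{main}
Fix a soliton of type {\bf G} or {\bf HC} and a time $T$ as above. For every sufficiently large $\alpha$ there are $\varepsilon,\widetilde C>0$ with the following property. If $\eta_0\in H^1_\alpha$, $\xi_0\in H^1_{\alpha,0}$ and $\cE_0\le\varepsilon$, then \eqref{pde} has exactly one solution on $[0,T]$ with initial value $U_0=(\eta_0,\xi_0)$ and
\begin{equation}\label{class}
\begin{gathered}
\eta\in L^\infty H^1_\alpha\cap L^2H^1_{\alpha+1},\qquad \xi\in L^\infty H^1_{\alpha,0}\cap L^2H^2_{\alpha+1},\\
\eta_t,\ \xi_t\in L^2L^2_{\alpha-1}.
\end{gathered}
\end{equation}
In particular $\xi$ vanishes at $s_-(t)$, and in case {\bf G} also at $s_+(t)$. The solution satisfies
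\[
\cE(\eta,\xi;T)\le\widetilde C\,\cE_0 .
\]
\end{theorem}

\begin{remark}
Uniqueness holds in the whole class \eqref{class}, without a smallness assumption on the competing solution. This class contains the one in \cite[Theorem 3.1]{ACF}, where $\eta_t\in L^2L^2_\alpha$ is required. For data that are small in $H^1_{\alpha+1}\times H^1_{\alpha+1,0}$, that stronger property follows from the theorem with $\alpha+1$ in place of $\alpha$. In general it fails; see Section \ref{sharp}.
\end{remark}

\section{The contraction mapping}\label{contr}

Every estimate in this section holds, with the same constants, on each shorter interval $[0,t]$. Recall that $C$ does not depend on $\alpha$.

\subsection{The norms and the model problem}

Set
\[
k=\alpha-1,\qquad \ell^2=r^2+16kt,\qquad m=\frac{2k}\ell .
\]

\begin{lemma}\label{weight}
For large $k$ we have $r\le\ell\le C\sqrt k\,r$ and
\begin{equation}\label{w1}
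\frac1r\le\frac{C}{\sqrt k}\,m,\qquad |\partial_s\ell^{-2k}|\le m\,\ell^{-2k}.
\end{equation}
Moreover, each function $w=m^j\chi^{\pm1}\ell^{-2k}$ with $j\ge0$ satisfies
\begin{equation}\label{w2}
w_t\le-3m^2w .
\end{equation}
\end{lemma}

\begin{proof}
The first claims follow from $t\le Cr^2$ and $|\ell_s|\le1$. Next, $\partial_t\ell^2=16k+2rr_sV\ge14k$ for large $k$, because $rV$ is bounded. So $m$ decreases in $t$, and $\partial_t\log\ell^{-2k}\le-14k^2/\ell^2=-\frac72m^2$. Finally $|\partial_t\log\chi|=|V_s|\le C/r^2\le Cm^2/k\le\frac12m^2$.
\end{proof}

Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and norm of $L^2(J_t,\ell^{-2k}ds)$, and put
\[
\|u\|_j^2=\|m^{j+1}u\|^2+\|m^ju_s\|^2,\qquad j=-1,0,1 .
\]
For fixed $k$, the norms $\|\cdot\|$ and $\|\cdot\|_j$ are equivalent to those of $L^2_{\alpha-1}$ and $H^1_{\alpha+j}$, uniformly in $t$. Let $\cX$ be the Banach space of pairs $U=(\eta,\xi)$ with $\xi(t)\in H^1_{\alpha,0}$ for almost every $t$ and
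\[
\|U\|_\cX^2=\operatorname*{ess\,sup}_{[0,T]}\|U\|_0^2+\int_0^T\big(\|U\|_1^2+\|\xi_{ss}\|^2\big)\,dt<\infty .
\]
Thus $\|U\|_\cX^2$ is equivalent to $\cE(\eta,\xi;T)$. Let $\cY$ be the space of triples $F=(f_1,f_2,h)$ with
\[
\|F\|_\cY=\Big(\int_0^T\big(\|f_1\|_{-1}^2+\|h\|^2\big)\,dt\Big)^{1/2}+\int_0^T\|f_2\|_0\,dt<\infty .
\]

\begin{proposition}\label{model}
Let $k$ be large, $U_0\in H^1_\alpha\times H^1_{\alpha,0}$ and $F\in\cY$. The problem
\begin{equation}\label{mod}
\eta_t=f_1+f_2,\qquad \xi_t-\xi_{ss}=h,\qquad U|_{t=0}=U_0
\end{equation}
has exactly one solution $U=S(U_0,F)$ in $\cX$. It satisfies
\[
\|U\|_\cX\le C_0\big(\|U_0\|_0+\|F\|_\cY\big)
\]
with an absolute constant $C_0$.
\end{proposition}

We prove this in Section \ref{lin}. By \eqref{split}, our problem is the fixed point equation $U=S(U_0,\cN(U))$, where
\[
\cN(U)=\big(L_1U,\ Q_1(U),\ L_2U+Q_2(U)\big).
\]

\subsection{The estimate for the right-hand side}

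Since $r<1$ and the length of $J_t$ is bounded below, the one-dimensional Sobolev inequality gives, for $\beta\ge1$,
\begin{equation}\label{sob}
\sup|u|^2\le C\|u\|_{L^2_{\beta-1}}\|u\|_{H^1_\beta}\le C\|u\|_{H^1_\beta}^2 .
\end{equation}
By the product rule, multiplication is therefore bounded as a map
\begin{equation}\label{alg}
H^1_\alpha\times H^1_\alpha\to H^1_\alpha\qquad\text{and}\qquad H^1_\alpha\times L^2_{\alpha-1}\to L^2_{\alpha-1},
\end{equation}
uniformly in $t$. Multiplication by a tame function is bounded on both spaces.

\begin{lemma}\label{rhs}
For each large $k$ there is a nondecreasing function $K_k$ with the following property. If $U,\bar U\in\cX$ have norm at most $R$ and $|U|,|\bar U|\le\frac12$, then
\[
\|\cN(U)-\cN(\bar U)\|_\cY\le\Big(\frac C{\sqrt k}+R\,K_k(R)\Big)\|U-\bar U\|_\cX .
\]
Moreover $\cN(U)\in\cY$ and $Q_1(U)\in L^2L^2_{\alpha-1}$.
\end{lemma}

\begin{proof}
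\emph{Linear terms.} By \eqref{w1}, we have $|c/r|\le Ck^{-1/2}m$ and $|(c/r)_s|\le Ck^{-1/2}m^2$. Also
\[
m|v|+m|z|+|v_s|\le C\big(m^2|U|+m|U_s|+|\xi_{ss}|\big).
\]
So \eqref{shape} gives the pointwise bound
\[
|L_1U|+\frac{|\partial_sL_1U|}m+|L_2U|\le\frac C{\sqrt k}\big(m^2|U|+m|U_s|+|\xi_{ss}|\big).
\]
This accounts for the term $C/\sqrt k$.

\emph{Nonlinear terms.} Here constants may depend on $k$. By definition, $\|U\|_\cX$ controls
\[
u\in L^\infty H^1_\alpha,\qquad v,v'\in L^2H^1_\alpha,\qquad z\in L^\infty L^2_{\alpha-1},\qquad \xi_{ss}\in L^2L^2_{\alpha-1}.
\]
By \eqref{alg} and H\"older's inequality in time, the products
\[
vv'\in L^1H^1_\alpha,\qquad vz\in L^2L^2_{\alpha-1},\qquad u\,\xi_{ss}\in L^2L^2_{\alpha-1}
\]
come from bounded bilinear maps on $\cX\times\cX$. On the ball of radius $R$ they are thus $O(R^2)$, with Lipschitz constant $O(R)$.

The Banach algebra $\mathcal A=\R\oplus L^\infty H^1_\alpha$ acts boundedly on both target spaces. If $|u|\le\frac12$, then $(1+u)^{-1}-1$ has $H^1_\alpha$ norm at most $4\|u\|_{H^1_\alpha}$. Furthermore
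\[
(1+u)^{-1}-(1+\bar u)^{-1}=(\bar u-u)(1+u)^{-1}(1+\bar u)^{-1}.
\]
Hence each map $U\mapsto\varphi(U)\in\mathcal A$ is bounded and Lipschitz on the set in question. This gives the term $RK_k(R)$.

Taking $\bar U=0$ shows that $\cN(U)\in\cY$. The last claim holds because each product $vv'$ is also of the form $vz$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Existence.} Fix $k$ so large that $C_0C/\sqrt k\le\frac14$, with $C$ from Lemma \ref{rhs}. Then fix $R>0$ so small that $C_0RK_k(R)\le\frac14$ and, by \eqref{sob}, $|U|\le\frac14$ whenever $\|U\|_\cX\le R$. Choose $\varepsilon$ so that $\cE_0\le\varepsilon$ implies $C_0\|U_0\|_0\le R/4$.

On the closed ball of radius $R$ in $\cX$, the map $\Gamma U=S(U_0,\cN(U))$ satisfies
\[
\|\Gamma U-\Gamma\bar U\|_\cX\le\tfrac12\|U-\bar U\|_\cX,\qquad \|\Gamma0\|_\cX\le C_0\|U_0\|_0\le R/4 .
\]
So it maps the ball to itself and has a unique fixed point $U$ there, with
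\[
\|U\|_\cX\le2C_0\|U_0\|_0\le R/2 .
\]
This is the energy estimate. By \eqref{split} and Lemma \ref{rhs}, both $\eta_t$ and $\xi_t$ lie in $L^2L^2_{\alpha-1}$.

\emph{Uniqueness.} Let $\bar U$ be any solution in the class \eqref{class} with the same data, and put $Z=\bar U-U$. Let $t_0\ge0$ be maximal with $Z=0$ on $[0,t_0]$, and suppose $t_0<T$. The density $\chi\ell^{-2k}$ decreases in time, so
\[
\|Z(t)\|\le\int_{t_0}^t\|Z_t\|\,d\tau\to0\qquad\text{as }t\downarrow t_0 .
\]
Since $Z\in L^\infty H^1_\alpha$, it follows from \eqref{sob} that $|\bar U|\le\frac12$ on $[0,t]$ for $t$ slightly larger than $t_0$. On such an interval $\cN(\bar U)\in\cY$. By Proposition \ref{model}, $\bar U=\Gamma\bar U$ there, and
\[
\|Z\|_{\cX[0,t]}\le C_0\|\cN(\bar U)-\cN(U)\|_{\cY[0,t]}.
\]
The right side consists of time integrals whose integrands vanish on $[0,t_0]$, so it tends to $0$ as $t\downarrow t_0$. Thus for some $t>t_0$, both $U$ and $\bar U$ are fixed points of $\Gamma$ in the ball of radius $R$ in $\cX[0,t]$. They coincide on $[0,t]$, contrary to the choice of $t_0$. \qed

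\section{The linear step: Proof of Proposition \ref{model}}\label{lin}

\subsection{The energy inequality}

In the fixed coordinate $x$,
\[
\|u\|_0^2=\int_0^B\big(m^2\chi\,u^2+\chi^{-1}u_x^2\big)\ell^{-2k}\,dx .
\]
Differentiating the integrand in $t$ and using \eqref{w2}, we get
\begin{equation}\label{energy}
\frac d{dt}\|u\|_0^2+3\|u\|_1^2\le2(m^2u,u_t)+2\big(u_s,\partial_s(u_t)\big).
\end{equation}
We use this inequality integrated in time. The computation is pointwise in $x$. It is therefore valid over any compact $x$-interval on which $u(0)\in H^1$ and $u_t\in L^1(0,T;H^1)$, and over $(0,B)$ if in addition the right side converges absolutely.

\subsection{The equation for $\eta$}

The only solution is $\eta=\eta_0+\int_0^t(f_1+f_2)\,d\tau$. For $u=\eta$, the right side of \eqref{energy} is at most $2\|\eta\|_1\|f_1\|_{-1}+2\|\eta\|_0\|f_2\|_0$. Hence
\[
\|\eta(t)\|_0^2+2\int_0^t\|\eta\|_1^2\,d\tau\le\|\eta_0\|_0^2+\int_0^T\|f_1\|_{-1}^2\,d\tau+2\sup_{[0,T]}\|\eta\|_0\int_0^T\|f_2\|_0\,d\tau .
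\]
We apply this on a compact $x$-interval, where all terms are finite, and absorb the supremum by Young's inequality. Exhausting $(0,B)$ gives the required bound for $\eta$.

\subsection{The equation for $\xi$}

By \eqref{w1} we can write $\partial_s\ell^{-2k}=-\theta m\ell^{-2k}$ with $|\theta|\le1$.

\emph{The estimate.} Suppose first that $\xi$ is a solution for which \eqref{energy} holds and $\xi_t\in H^1_0(J_t)$ for almost every $t$. Put $\zeta=m^2\xi+\theta m\xi_s$, so that $\|\zeta\|^2\le2\|\xi\|_1^2$. After one integration by parts, the right side of \eqref{energy} is
\begin{align*}
2(\xi_t,\zeta-\xi_{ss})&=2(\xi_t,\zeta+h)-2\|\xi_t\|^2\\
&\le\|\zeta+h\|^2-\|\xi_t\|^2\le\tfrac52\|\xi\|_1^2+5\|h\|^2-\|\xi_t\|^2 .
\end{align*}
Therefore
\begin{equation}\label{heat}
\|\xi(t)\|_0^2+\int_0^t\big(\tfrac12\|\xi\|_1^2+\|\xi_t\|^2\big)\,d\tau\le\|\xi_0\|_0^2+5\int_0^t\|h\|^2\,d\tau .
\end{equation}
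Since $\xi_{ss}=\xi_t-h$, this is the required bound for $\xi$.

\emph{Existence.} By linearity, \eqref{heat} and completeness, it suffices to find such solutions for a dense set of data. We take
\[
\xi_0\in C_c^\infty(0,B),\qquad h=-\partial_s^2\xi_0+\tilde h,\qquad \tilde h\in C_c^\infty\big((0,B)\times(0,T)\big),
\]
where $\xi_0(x)$ is regarded as a time-independent function. These pairs $(\xi_0,h)$ are dense in $H^1_{\alpha,0}\times L^2L^2_{\alpha-1}$. Choose $t_1>0$ with $\tilde h$ supported in $t>t_1$. We look for $\xi=\xi_0+\tilde\xi$, where $\tilde\xi=0$ for $t\le t_1$ and $\tilde\xi_t-\tilde\xi_{ss}=\tilde h$.

On $[t_1,T]$ nothing is singular. Put $y=(s-s_-(t))/d(t)$, with $d=s_+-s_-$ in case {\bf G} and $d=1$ in case {\bf HC}. Then $y$ ranges over the fixed interval $I=(0,1)$ or $I=(0,\infty)$, and the equation becomes
\begin{equation}\label{reg}
\partial_t|_y\,\tilde\xi+b\,\tilde\xi_y=d^{-2}\tilde\xi_{yy}+\tilde h,\qquad b=y_t .
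\end{equation}
The coefficients $b$ and $d^{-2}$ are smooth and bounded, with bounded first derivatives, and $d^{-2}$ is bounded below. Also $b$ vanishes at the finite endpoints of $I$.

We use the classical $L^2$ theory \cite[Chapter IV, Theorem 9.1]{LSU}. For such coefficients, zero initial data and any source in $L^2(I\times(t_1,T))$, equation \eqref{reg} has a unique solution in $L^2(H^2\cap H^1_0)\cap H^1(L^2)$, with norm bounded by a constant times that of the source. Applying this bound to difference quotients in $t$ gives $\partial_t|_y\,\tilde\xi\in L^2(H^2\cap H^1_0)$ for our smooth $\tilde h$. Hence
\[
\xi_t=\partial_t|_y\,\tilde\xi+b\,\tilde\xi_y\in L^2(t_1,T;H^1_0).
\]
On $[t_1,T]$ the weights $\ell$ and $m$ are bounded above and below, and on $[0,t_1]$ we have $\xi=\xi_0\in C_c^\infty$. So \eqref{energy} and the integration by parts are justified on $[0,T]$.

\emph{Uniqueness.} Let $\xi$ be the difference of two solutions, so that $\xi(0)=0$ and $\xi_t=\xi_{ss}$. By \eqref{w2} with $w=\chi\ell^{-2k}$, in the time-integrated sense,
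\[
\frac d{dt}\|\xi\|^2+3\|m\xi\|^2\le2(\xi,\xi_{ss})=-2\|\xi_s\|^2+2(\theta m\xi,\xi_s)\le\tfrac12\|m\xi\|^2 .
\]
Thus $\xi=0$. This proves Proposition \ref{model}, and with it Theorem \ref{main}. \qed

\section{The weight on $\eta_t$}\label{sharp}

This section is not used in the proof of the theorem. It shows that our one departure from the statement in \cite{ACF} is unavoidable.

\begin{proposition}\label{counter}
Let $\alpha$ be large. Let $\eta_0=0$, and let $\xi_0\in H^1_{\alpha,0}$ equal $\kappa x^\alpha$ near $x=0$, with $\kappa\ne0$ and $\cE_0\le\varepsilon$. Then the solution in Theorem \ref{main} has $\eta_t\notin L^2(0,T';L^2_\alpha)$ for every $T'\in(0,T]$.
\end{proposition}

Such data exist with $\cE_0$ arbitrarily small: multiply $\kappa x^\alpha$ by a cutoff and take $\kappa$ small.

\begin{proof}
Suppose that $\eta_t\in L^2L^2_\alpha$, with time norms now taken over $(0,T')$. By \eqref{w2} with $w=m^4\chi\ell^{-2k}$,
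\[
\partial_t(w\eta^2)+2m^2w\eta^2\le m^{-2}w\eta_t^2 .
\]
Since $\eta_0=0$, integration gives $\eta\in L^2L^2_{\alpha+2}$. We also have $Q_1(U)\in L^2L^2_\alpha$, because $v/r\in L^2L^\infty$ by \eqref{sob} and $v'\in L^\infty L^2_{\alpha-1}$.

Linearizing the first equation of \eqref{pde} shows that
\[
\eta_t-Q_1(U)=L_1U=2n(n-1)\big[p^2\eta+(2np^2-2q)\xi-2p\,\xi_s\big].
\]
By \eqref{asym}, $p$ is comparable to $1/s$ in a region $s<s_1$. Solving for $\xi_s$ there, we find
\[
|\xi_s|\le C|\xi|/s+e,\qquad e\in L^2L^2_{\alpha+1},
\]
with $C$ independent of $\alpha$. For $t>0$ we have $\xi(s_-(t))=0$, so Hardy's inequality on $J_t\cap(0,s_1)$ gives
\[
\big(\alpha+\tfrac32\big)\|s^{-\alpha-2}\xi\|_{L^2(ds)}\le\|s^{-\alpha-1}\xi_s\|_{L^2(ds)} .
\]
For large $\alpha$ we can absorb the term $C|\xi|/s$, and we conclude that $\xi\in L^2L^2_{\alpha+2}$.

Now let $x$ be small and $0\le t\le x^2$. Then $0<V\le C/s$ and $|V_s|\le C/s^2$, so $x\le s\le Cx$ and $C^{-1}\le\chi\le C$. We multiply the elementary inequality
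\[
\xi_0(x)^2\le\int_0^{x^2}\big(x^{-2}\xi^2+2|\xi\xi_t|\big)\,dt
\]
by $x^{-2\alpha-1}$ and integrate over small $x$. The right side is finite, because $\xi\in L^2L^2_{\alpha+2}$ and $\xi_t\in L^2L^2_{\alpha-1}$. The left side is $\kappa^2\int_0x^{-1}dx=\infty$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} M. S. Agranovich and M. I. Vishik, \emph{Elliptic problems with a parameter and parabolic problems of general type}, Russian Math. Surveys 19 (1964), no. 3, 53--157.

\bibitem{ACF} S. Alexakis, D. Chen and G. Fournodavlos, \emph{Singular Ricci solitons and their stability under the Ricci flow}, arXiv:1304.6449, version of April 2013. Revised version in Comm. Partial Differential Equations 40 (2015).

\bibitem{ACK} S. Angenent, M. C. Caputo and D. Knopf, \emph{Minimally invasive surgery for Ricci flow singularities}, J. Reine Angew. Math. 672 (2012), 39--87.

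\bibitem{Chow} B. Chow et al., \emph{The Ricci Flow: Techniques and Applications. Part I}, Math. Surveys Monogr. 135, Amer. Math. Soc., 2007.

\bibitem{DOS} A. Deruelle, T. Ozuch and F. Schulze, \emph{Non self-similar solutions to the Ricci flow coming out of metric cones}, arXiv:2611.16976.

\bibitem{FLS} L. Flower, M.-C. Lee and F. Schulze, \emph{Uniqueness of Ricci flows from singular initial data}, arXiv:2611.06814.

\bibitem{F} G. Fournodavlos, \emph{On the backward stability of the Schwarzschild black hole singularity}, arXiv:1504.04079.

\bibitem{GT} G. Giesen and P. M. Topping, \emph{Existence of Ricci flows of incomplete surfaces}, Comm. Partial Differential Equations 36 (2011), 1860--1880.

\bibitem{Hui} K. M. Hui, \emph{Existence of singular rotationally symmetric gradient Ricci solitons in higher dimensions}, arXiv:2107.13685.

\bibitem{KL} H. Koch and T. Lamm, \emph{Geometric flows with rough initial data}, Asian J. Math. 16 (2012), 209--235.

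\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.

\bibitem{Si} M. Simon, \emph{Deformation of $C^0$ Riemannian metrics in the direction of their Ricci curvature}, Comm. Anal. Geom. 10 (2002), 1033--1074.

\end{thebibliography}
\end{document}
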